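\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{ithm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\GR}{\mathcal{GR}}
\newcommand{\MK}{\mathfrak M}
\newcommand{\g}{\mathfrak g}
\newcommand{\rb}{\overline\rho}
\newcommand{\ttt}{\mathrm t}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\Goo}{G_\infty}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
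\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Potentially Barsotti--Tate deformations in degree 2]
{A short computation of potentially Barsotti--Tate deformation rings in degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq5$ and let $\rb$ be an absolutely irreducible two-dimensional mod $p$
representation of the Galois group of $\Q_{p^2}$. Caruso, David and M\'ezard
computed the potentially Barsotti--Tate deformation rings of $\rb$ for
non-scalar tame principal series types. Outside one degenerate case, the ring is
zero, has equation $XY+p$, or has equation $XY+p^2$, according as the Kisin
variety is empty, a point, or a projective line. We give a short proof of this
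theorem, in which both equations are read off from a single pair of $2\times2$
matrices.

We also recover the formulation in terms of Serre weights, and its consequence
for the intrinsic multiplicities of the Breuil--M\'ezard conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Modularity lifting theorems depend on the geometry of local deformation rings,
and few of these rings are known explicitly. The Breuil--M\'ezard conjecture
\cite{BM1} expresses the multiplicities of their special fibres through integers
$m_{\rb}(\sigma)$, called intrinsic multiplicities, which are attached to the
residual representation $\rb$ and to Serre weights $\sigma$. Gee and Kisin
\cite{GK} proved it for potentially Barsotti--Tate deformations, and found the
multiplicities of the Fontaine--Laffaille regular weights. For generic $\rb$ and
tame principal series types, Breuil and M\'ezard \cite{BM2} computed the rings
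themselves. Caruso, David and M\'ezard \cite{CDM1} then treated the non-generic
irreducible representations over $F=\Q_{p^2}$, and found a new singularity there.

We give a simpler proof of their two results. Throughout, $p\geq5$ and $\rb$ is a
continuous absolutely irreducible two-dimensional mod $p$ representation of $G_F$.

\begin{ithm}[\emph{cf.} Corollary \ref{cor:mult}]\label{thm:A}
Every Serre weight $\sigma$ of $\rb$ other than a twist of $(p-1,p-1)$ satisfies
$m_{\rb}(\sigma)=1$.
\end{ithm}

This is deduced from the main theorem, which concerns the potentially
Barsotti--Tate deformation ring $R$ of $\rb$, with fixed determinant and type
$\ttt$, and the corresponding Kisin variety $\GR$.

\begin{ithm}[\emph{cf.} Theorem \ref{thm:main}]\label{thm:B}
Let $\ttt$ be a non-scalar tame principal series type, and assume that $\rb$ is
not totally non-generic. Then one of the following holds:
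\begin{itemize}
\item $\GR=\emptyset$ and $R=0$;
\item $\GR$ is a point and $R\simeq\cO[[X,Y,T]]/(XY+p)$;
\item $\GR\simeq\PP^1$ and $R\simeq\cO[[X,Y,T]]/(XY+p^2)$.
\end{itemize}
\end{ithm}

Theorem \ref{thm:main} also distinguishes the three cases by Serre weights, and
includes the totally non-generic cases of \cite[Th\'eor\`eme 4.3.1]{CDM1}.

The proof in \cite{CDM1} first classifies Breuil--Kisin modules, by an iteration
controlled with Newton polygons. When $\GR$ is a line, it builds a family at each
point of $\GR$ and glues these families by a second such iteration. Le Hung,
M\'ezard and Morra \cite{LMM} later developed a local model theory for every
unramified degree $f$. It approximates moduli stacks by loop group models modulo
a power of $p$, and then lifts the approximation. It yields the rings when
$p>16f+7$, which here means $p>39$.

Our proof has no convergence estimates, no gluing and no moduli stacks. A
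Breuil--Kisin module is a pair of matrices $(A,B)$ over $\cO[[v]]$, both upper
triangular modulo $v$. We make two observations.

First, for a suitable numbering of the embeddings and of the characters of
$\ttt$, the Iwahori Lie algebra is the non-negative part of a grading in which
Frobenius multiplies degrees by $p$. A geometric series in characteristic $p$
then puts every pair lifting the residual one, \emph{triangular or not}, in the form
\[
A=\begin{pmatrix}X&1\\v+p+XY&Y\end{pmatrix},\qquad
B=\begin{pmatrix}\delta(v+p)&0\\Z+Tv&1\end{pmatrix}.
\]
The same grading computes the tangent spaces. Triangularity means $XY+p=Z=0$, and
this is the first ring.

Second, when $\GR$ is a line, all its points have the same pair up to
$(A,B)\mapsto(Ag,g^{-1}B)$ with $g$ constant. Once this operation is allowed we
may take $X=0$, and the only remaining condition is that the \emph{product} $AB$
be triangular modulo $v$. This means $YZ+\delta p^2=0$, and this is the second ring.

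Several ideas come from earlier work. The triangular normal forms are Breuil's
\cite{Br}. Comparing an explicit family with $R$ through points, tangent vectors
and restriction to $\Goo$ is the strategy of \cite{BM2,CDM1}. Proposition
\ref{prop:normal} is a variant of the gauge bases of \cite{LLLM}. Enlarging the
Iwahori group to $\GL_2$, and obtaining equations from products of matrices, are
features of \cite{LMM}. The Kisin varieties were determined in every degree in
\cite{CDM2}. No result of these papers is used. Theorem \ref{thm:B} relies only on
the general theory of \'etale $\varphi$-modules, of Breuil--Kisin modules
(Theorem \ref{thm:kisin}) and of universal deformation rings. Theorem \ref{thm:A}
also uses \cite{GK}, as it does in \cite{CDM1}.

Section \ref{sec:1} fixes the numbering just mentioned and computes the Serre
weights. Section \ref{sec:2} translates the deformation problem into matrices.
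Section \ref{sec:3} introduces the grading and proves the normal form. Section
\ref{sec:4} determines in turn the Kisin variety, the ring and the multiplicities.

\section{Motivations: Serre weights and multiplicities}\label{sec:1}

\subsection{Notation}

Let $F\subset F'$ be the unramified extensions of $\Q_p$ of degrees $2$ and $4$,
and $I\subset G_F$ the inertia group. Let $E$ be a finite extension of $\Q_p$
containing $F'$, with ring of integers $\cO$, uniformizer $\varpi$ and residue
field $k$. The symbols $\cO',\varpi',k'$ refer to a variable finite extension of
$E$. Put $e=p^2-1$ and $\Delta=\Gal(F(\sqrt[e]{-p})/F)$.

Fix an absolutely irreducible $\rb:G_F\to\GL_2(k)$. It is induced from a character
of $G_{F'}$, so its image has order prime to $p$. Its restriction to $I$ is
non-scalar, of the form $\chi\oplus\chi^{p^2}$, and $\rb$ is determined by
$\rb|_I$ and $\det\rb$.

Fix a sum $\ttt$ of two distinct characters $\Delta\to\cO^\times$, and a character
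$\psi:G_F\to\cO^\times$ with $\psi|_I=\det\ttt$. We assume that $\psi\cyc$ lifts
$\det\rb$; otherwise there are no deformations and the Kisin variety is empty. A
representation is \emph{of type $\ttt$} if it is potentially crystalline of
inertial type $\ttt$, with Hodge--Tate weights $\{0,1\}$ at both embeddings
($\cyc$ has weight $1$). Let $R$ be the quotient of the universal deformation ring
of $\rb$ by the intersection of the kernels of its $\cO'$-points of type $\ttt$
and determinant $\psi\cyc$. This is the ring $R^\psi(\mathbf v_0,\ttt,\rb)$ of
\cite{CDM1}.

\subsection{Orientations}

An \emph{orientation} $o$ is a numbering $(\tau_0,\tau_1)$ of the embeddings
$F\to E$ together with an ordering $(\eta,\eta')$ of the characters of $\ttt$.
Given $o$, let $\theta_i:\Delta\to\cO^\times$ be the character giving the action on
$\sqrt[e]{-p}$, composed with $\tau_i$; thus $\theta_{i+1}=\theta_i^p$ for
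$i\in\Z/2$. Let $\omega_2$ be the reduction of $\theta_0$, and $\omega_4$ a
fundamental character of level $4$ with $\omega_4^{1+p^2}=\omega_2$. The
\emph{digits} of $o$ are the integers $a,b\in[0,p-1]$ such that
\[
\eta/\eta'=\theta_0^{\gamma_0}=\theta_1^{\gamma_1},\qquad
\gamma_0=a+pb,\quad\gamma_1=b+pa .
\]
As $\eta\neq\eta'$, we have $0<\gamma_i<e$. Put
\[
h=(a+1)+p(b+1),\qquad
\rho_o=\ov\eta'\otimes\big(\omega_4^h\oplus\omega_4^{p^2h}\big).
\]
The other three orientations are $o'$ (exchange the embeddings), $o''$ (exchange
the characters) and $o^*$ (exchange both).

\begin{defn}
An orientation $o$ \emph{matches} $\rb$ if $\rb|_I\simeq\rho_o$. It is
\emph{adapted} if moreover $b\leq p-2$.
\end{defn}

\begin{lem}\label{lem:orient}
If some orientation matches $\rb$, then exactly one orientation $o$ is adapted.
The matching orientations are then $o$ alone if $a>0$, and $o,o^*$ if $a=0$. A
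matching orientation with first digit $0$ is adapted.
\end{lem}

\begin{proof}
Let $o$ be any orientation. Exchanging the embeddings replaces $\omega_4$ by
$\omega_4^p$, and $\ov\eta=\ov\eta'\omega_4^{(1+p^2)(a+pb)}$. Substituting, we
find that the two characters attached to each of the other orientations are
$\ov\eta'\omega_4^{h+en}$ for the following values of $n$:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\text{orientation}&\text{digits}&n\\\hline
o'&(b,\ a)&a+1,\quad p(b+1)\\
o''&(p-1-a,\ p-1-b)&p,\quad a+pb+1\\
o^*&(p-1-b,\ p-1-a)&a,\quad p(b+1)+1
\end{array}
\end{equation}
A row gives $\rho_o$ exactly when one of its values of $n$ is divisible by
$p^2+1$. This never happens in the first two rows, and it happens in the third if
and only if $a=0$ or $b=p-1$. If $o$ matches $\rb$, these two equalities cannot
both hold, since $h=p^2+1$ would make $\rho_o$ scalar. They are exchanged by
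$o\mapsto o^*$, and the lemma follows.
\end{proof}

Following \cite[\S1.2.1]{CDM1}, we call $\rb$ \emph{totally non-generic} if, for
one numbering of the embeddings, $\rb|_I$ is the twist of
$\omega_4\oplus\omega_4^{p^2}$ by a power of $\omega_2$. This is so when a matching
orientation has $h=p^2$, that is, $(a,b)=(p-1,p-2)$.

\subsection{Serre weight computations}

This subsection is not needed for Theorem \ref{thm:B}. We write a Serre weight as
$(r_0,r_1)\otimes\xi$. Here $r_i\in[0,p-1]$ is the symmetric power at $\tau_i$, and
$\xi$ is a power of $\omega_2$, viewed as a character of $\GL_2(\F_{p^2})$ through
class field theory and the determinant. By definition \cite[\S3]{BDJ}, this weight
lies in the set $\cD(\rb)$ of weights of $\rb$ when $\rb|_I$ contains one of
\begin{equation}\label{eq:BDJ}
\xi\,\omega_4^{(r_0+1)+p(r_1+1)},\qquad\xi\,\omega_4^{(r_0+1)+p^3(r_1+1)} .
\end{equation}
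The \emph{modified} weights, listed in \cite[\S1.2.1]{CDM1}, are as follows. If
$\rb|_I\simeq\xi\otimes(\omega_4^n\oplus\omega_4^{p^2n})$ with $1\leq n\leq p-1$
for one numbering of the embeddings, then $(n,p-1)\otimes\xi\omega_2^{-1}$ is the
modified weight of $\rb$. Otherwise $\rb$ has none.

Let $\cD(\ttt)$ be the set of Jordan--H\"older factors of the reduction of the
principal series of $\GL_2(\F_{p^2})$ attached to $\ttt$. By \cite[Lemma 2.2]{BP},
they have multiplicity one, and they are the weights
\[
\sigma_o=(a,b)\otimes\ov\eta',\qquad
\tilde\sigma_o=(a-1,\,p-2-b)\otimes\ov\eta'\omega_2^{p(b+1)},
\]
where $o$ runs over the orientations and symbols with an entry $-1$ are discarded.
One has $\sigma_{o'}=\sigma_o$ and $\tilde\sigma_{o^*}=\tilde\sigma_o$.

\begin{lem}\label{lem:weights}
If no orientation is adapted, $\cD(\ttt)\cap\cD(\rb)$ is empty. If $o$ is adapted,
this set has two elements, and it contains a modified weight if and only if $a=0$.
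\end{lem}

\begin{proof}
For any $o$, the characters \eqref{eq:BDJ} are $\ov\eta'\omega_4^{h+en}$, with
$n\in\{0,p(b+1)\}$ for $\sigma_o$ and $n\in\{0,p(b+1)+1\}$ for $\tilde\sigma_o$.
By \eqref{eq:table}, $\sigma_o\in\cD(\rb)$ if and only if $o$ or $o'$ matches
$\rb$, and $\tilde\sigma_o\in\cD(\rb)$ if and only if $o$ or $o^*$ does. So the
intersection consists of the $\sigma_o$ and $\tilde\sigma_o$ with $o$ matching
$\rb$. For $o$ adapted, it is $\{\sigma_o,\tilde\sigma_o\}$ if $a>0$ and
$\{\sigma_o,\sigma_{o^*}\}$ if $a=0$.

No $\tilde\sigma_o$ has an entry $p-1$. When $b=p-1$ we have
$\omega_4^h=\omega_2\omega_4^a$. Hence the modified weights in $\cD(\ttt)$ are the
$\sigma_o$ for which $o$ matches $\rb$ and has second digit $p-1$. Lemma
\ref{lem:orient} concludes.
\end{proof}

Finally, write $\mu$ for the Hilbert--Samuel multiplicity. By
\cite[Theorem A]{GK}, there are integers $m_{\rb}(\sigma)\geq1$, indexed by
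$\sigma\in\cD(\rb)$ and independent of $\ttt$, such that
\begin{equation}\label{eq:GK}
\mu(R/\varpi)=\sum_{\sigma\in\cD(\ttt)\cap\cD(\rb)}m_{\rb}(\sigma).
\end{equation}
(The rings of \cite{GK} are framed and have variable determinant, which only adds
formal variables.)

\section{Tools from $p$-adic Hodge theory}\label{sec:2}

Let $F_\infty$ be generated over $F$ by a compatible system of $p$-power roots of
$-p$, and let $\Goo$ be its absolute Galois group. The groups $\Goo$ and $G_F$ have
the same tame quotient. Hence $\rb|_{\Goo}$ is absolutely irreducible, and $\rb$ is
its only extension to $G_F$.

\subsection{Breuil--Kisin modules and pairs of matrices}

Put $v=u^e$, and let $\varphi$ act on series by $u\mapsto u^p$, trivially on the
coefficients. We use Fontaine's \emph{contravariant} equivalence $M\mapsto V(M)$
between \'etale $\varphi$-modules and representations of $\Goo$, with coefficients
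in a complete local noetherian $\cO$-algebra $\Lambda$ with finite residue field
\cite{Fo,Dee}. It commutes with change of coefficients. One may work either in the
variable $v$, or in the variable $u$ with an action of $\Delta$. All modules split
into two components, indexed by the embeddings $\tau_i$.

For $\Lambda=\cO'$ or $k'$, a \emph{Breuil--Kisin module of type $\ttt$} is a sum
$\MK=\MK_0\oplus\MK_1$ of free $\Lambda[[u]]$-modules of rank $2$, equipped with:
\begin{itemize}
\item semilinear maps $\varphi:\MK_i\to\MK_{i+1}$ with determinant $v+p$ times a unit;
\item a semilinear action of $\Delta$ commuting with $\varphi$, where $u$ has
character $\theta_i$ on $\MK_i$, such that
$\MK_i/u\MK_i\simeq\eta^{-1}\oplus\eta'^{-1}$.
\end{itemize}
Inverting $u$ and completing $p$-adically gives an \'etale $\varphi$-module, hence
a representation $V(\MK)$. The following is Kisin's classification
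\cite[Theorem 2.2.7, Corollary 2.1.14]{Ki}; see \cite[\S4.2]{CEGS} for the version
with descent data.

\begin{thm}[Kisin]\label{thm:kisin}
A representation $\Goo\to\GL_2(\cO')$ extends to a representation
$G_F\to\GL_2(\cO')$ of type $\ttt$ if and only if it is isomorphic to $V(\MK)$ for
a Breuil--Kisin module $\MK$ of type $\ttt$ over $\cO'$.
\end{thm}

Let $\cN$ be the \'etale $\varphi$-module of $\rb|_{\Goo}$ over $k((u))$, with its
action of $\Delta$. The \emph{Kisin variety} $\GR$ is the reduced subvariety of the
Grassmannian of lattices in $\cN$ whose $k'$-points are the Breuil--Kisin modules
of type $\ttt$ in $k'\otimes_k\cN$. Cartier duality identifies it with the variety
of \cite{CDM1}, where the covariant functor is used.

Now fix an orientation. A \emph{pair} over $\Lambda$ consists of two matrices
$A,B\in\mathrm M_2(\Lambda[[v]])$ with determinants in
$(v+p)\Lambda[[v]]^\times$. It is \emph{triangular} if $A(0)$ and $B(0)$ are upper
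triangular. Put $D_c=\diag(v^c,1)$. A pair defines an \'etale $\varphi$-module
$M=M_0\oplus M_1$ in the variable $v$, where $M_i$ has basis $(m_{i+2},m_i)$ and
\[
\varphi(m_3,m_1)=(m_2,m_0)\,AD_a,\qquad\varphi(m_2,m_0)=(m_3,m_1)\,BD_b .
\]
We set $V(A,B)=V(M)\otimes\eta'$.

Triangular pairs are the same thing as Breuil--Kisin modules with eigenbases.
Indeed, as $p\nmid e$, each $\MK_i$ has a basis $(x_i,y_i)$ of eigenvectors with
characters $(\eta^{-1},\eta'^{-1})$, and such bases lift from $k'$ to $\cO'$. A
semilinear map $\MK_{i-1}\to\MK_i$ commutes with $\Delta$ exactly when its matrix
has the form
\[
\begin{pmatrix}c_1&u^{\gamma_i}c_2\\u^{e-\gamma_i}c_3&c_4\end{pmatrix},
\qquad c_1,\dots,c_4\in\Lambda[[v]].
\]
Let $A$ (for $i=0$) and $B$ (for $i=1$) be the matrix $\sm{c_1}{c_2}{vc_3}{c_4}$,
which has the same determinant. The $\eta'^{-1}$-eigenspace of $\MK_i$ has the
$\Lambda[[v]]$-basis $(m_{i+2},m_i)=(u^{\gamma_i}x_i,y_i)$. Since
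$p\gamma_1=\gamma_0+ea$ and $p\gamma_0=\gamma_1+eb$, Frobenius has matrices $AD_a$
and $BD_b$ in these bases. Thus $V(\MK)=V(A,B)$.

We use two kinds of change of basis in $M$. Neither changes $V(A,B)$.
\begin{itemize}
\item[(I)] For $P_0,P_1\in\GL_2(\Lambda[[v]])$ upper triangular modulo $v$,
\[
(A,B)\mapsto\big(P_0^{-1}A\,D_a\varphi(P_1)D_a^{-1},\ \
P_1^{-1}B\,D_b\varphi(P_0)D_b^{-1}\big).
\]
\item[(II)] Only when $a=0$: for $g\in\GL_2(\Lambda)$,
$\ (A,B)\mapsto(Ag,\,g^{-1}B)$.
\end{itemize}
For $0\leq c\leq p-1$, the matrix $D_c\varphi(P_i)D_c^{-1}$ is again integral and
upper triangular modulo $v$. So (I) preserves pairs and triangular pairs.

\begin{lem}\label{lem:product}
Let $a=0$. The condition that $A(0)B(0)$ be upper triangular is preserved by
\textup{(I)} and \textup{(II)}. Over $\cO'$, a pair satisfying it can be made
triangular by \textup{(II)}.
\end{lem}

\begin{proof}
The first claim holds because $\varphi(P_1)\equiv P_1\pmod v$. For the second,
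choose $g\in\GL_2(\cO')$ such that $g^{-1}B(0)$ is upper triangular. This matrix
is invertible over $\cO'[1/p]$, so $A(0)g=A(0)B(0)\cdot(g^{-1}B(0))^{-1}$ is upper
triangular too.
\end{proof}

\subsection{Restriction to $\Goo$}

By \cite{dSL}, an absolutely irreducible representation of any profinite group has
a universal deformation ring, which is topologically generated by traces. Let
$R_\infty$ be this profinite $\cO$-algebra for $\rb|_{\Goo}$. A continuous
$\cO$-algebra map from $R_\infty$ to a complete local noetherian $\cO$-algebra with
residue field $k$ is surjective as soon as it induces an injection on points with
values in the dual numbers $k[\epsilon]$.

\begin{lem}\label{lem:res}
The map $R_\infty\to R$ is surjective.
\end{lem}

\begin{proof}
It suffices to show that $H^1(G_F,\ad\rb)\to H^1(\Goo,\ad\rb)$ is injective. Let
$K$ be the field cut out by $\rb$ and $\mu_p$. As $p\nmid[K:F]$, a class in the
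kernel is determined by its restriction to $G_K$. This restriction is a
$G_F$-equivariant homomorphism $c:G_K\to\ad\rb$ vanishing on $G_{KF_\infty}$. So it
factors through
\[
\Gal(KF_\infty(\mu_{p^\infty})/K)=\Gal(F_\infty(\mu_{p^\infty})/F(\mu_p))
=\Z_p(1)\rtimes(1+p\Z_p)
\]
(for the last equality, see \cite[Lemma 5.1.2]{Liu}), and it vanishes on the second
factor. If $c\neq0$, the mod $p$ cyclotomic character therefore occurs in $\ad\rb$.
On $I$ this character has order $p-1$, whereas the characters of $I$ in $\ad\rb$
have order dividing $p^2+1$. This is impossible for $p\geq5$.
\end{proof}

\section{Method of computation: a normal form}\label{sec:3}

\subsection{Normal pairs and the residual representation}

For any orientation, a \emph{normal pair} over $\Lambda$ is a pair
\begin{equation}\label{eq:normal}
A=\begin{pmatrix}X&1\\v+p+XY&Y\end{pmatrix},\qquad
B=\begin{pmatrix}\delta(v+p)&0\\Z+Tv&1\end{pmatrix},
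\end{equation}
with $X,Y,Z,T$ in the maximal ideal and $\delta\in\Lambda^\times$. The character
$\det V(A,B)$ depends only on $\det A=-(v+p)$ and $\det B=\delta(v+p)$. For
$\delta=1$ it is an unramified twist of $\psi\cyc$, by Theorem \ref{thm:kisin}
applied to a diagonal pair with these determinants. In general it is further
twisted by the unramified character with Frobenius eigenvalue $\delta$. So there is
$\delta_\psi\in\cO^\times$ such that
\begin{equation}\label{eq:det}
\det V(A,B)=\psi\cyc|_{\Goo}\iff\delta=\delta_\psi .
\end{equation}

Let $\ov A=\sm01v0$, $\ov B=\sm{\ov\delta_\psi v}001$ be the corresponding normal
pair over $k$. Its module $\ov M$ is given by
\begin{equation}\label{eq:cycle}
\varphi m_0=m_1,\qquad\varphi m_1=m_2,\qquad
\varphi m_2=\ov\delta_\psi v^{b+1}m_3,\qquad\varphi m_3=v^{a+1}m_0 .
\end{equation}
Thus $\varphi^4m_0=\ov\delta_\psi v^hm_0$. As inertia acts on $v^{h/(p^4-1)}$
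through $\omega_4^h$, the representation $V(\ov A,\ov B)$ restricts to $\rho_o$ on
inertia. Its determinant is that of $\rb$. Hence it is isomorphic to $\rb|_{\Goo}$
if and only if $o$ matches $\rb$.

\subsection{A grading on endomorphisms}

\emph{For the rest of this section, $o$ is adapted.} We write $x\sim y$ when $x$
and $y$ differ by a nonzero constant. Everything below holds equally over $k'$.

Let $\g=\End_{k((v))}(\ov M_0)\times\End_{k((v))}(\ov M_1)$, and define the
$k$-linear map $\Phi:\g\to\g$ by $\Phi(W)\circ\varphi=\varphi\circ W$. To
$W=(W_0,W_1)\in\g$ corresponds the first-order deformation of $\ov M$ with
Frobenius $(1+\epsilon W)\varphi$, that is, with matrices
$(1+\epsilon W_0)\ov A$ and $(1+\epsilon W_1)\ov B$. The change of basis
$1+\epsilon Q$ replaces $W$ by $W-(1-\Phi)Q$. In particular, the deformation is
trivial if and only if $W\in(1-\Phi)\g$.

For $j\in\Z/4$, let $H_j$ and $U_j$ send $m_j$ to $m_j$ and $m_{j+2}$ respectively,
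and kill the other basis vectors. The \emph{monomials} $v^nH_j$ and $v^nU_j$ form a
topological basis of $\g$. We have $\Phi(vW)=v^p\Phi(W)$ and $\Phi H_j=H_{j+1}$,
and \eqref{eq:cycle} gives
\begin{equation}\label{eq:Phi}
\Phi U_0\sim v^{b+1}U_1,\quad\Phi U_1\sim v^{a+1}U_2,\quad
\Phi U_2\sim v^{-b-1}U_3,\quad\Phi U_3\sim v^{-a-1}U_0 .
\end{equation}
Put $h'=p(a+1)-(b+1)$, and define degrees by
\[
\deg v=p^2+1,\quad\deg H_j=0,\quad\deg U_0=-\deg U_2=h,\quad
\deg U_1=-\deg U_3=h' .
\]
By \eqref{eq:Phi}, \emph{$\Phi$ multiplies degrees by $p$}. Since $b\leq p-2$, both
$h$ and $h'$ lie in $[1,p^2]$. So the monomials of degree $0$ are the $H_j$.
Moreover, as $U_0$ and $U_1$ are the upper right entries, the closed span
$\g^{\geq0}$ of the monomials of non-negative degree consists exactly of the
$(W_0,W_1)$ that are integral and upper triangular modulo $v$.

Varying one parameter in \eqref{eq:normal} to first order gives the following
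elements of $\g$:
\begin{equation}\label{eq:partials}
\partial_X=v^{-1}U_0,\qquad\partial_Y=U_2,\qquad\partial_Z\sim v^{-1}U_3,\qquad
\partial_T\sim U_3,\qquad\partial_\delta\sim H_3 .
\end{equation}

\begin{lem}\label{lem:graded}\leavevmode
\begin{enumerate}
\item One has $\g^{\geq0}=(1-\Phi)\g^{\geq0}+k\,\partial_\delta$.
\item In $\g/(1-\Phi)\g$, the classes of $\partial_Y,\partial_Z,\partial_T$ are
linearly independent if $a=0$. Those of $\partial_X,\partial_Y,\partial_T$ are
linearly independent if $a>0$ and $h\neq p^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In positive degrees, $\sum_{n\geq0}\Phi^n$ converges and inverts $1-\Phi$. In
degree $0$, $\Phi$ permutes the $H_j$ cyclically.

(ii) Up to constants, $\Phi$ maps monomials injectively to monomials. Degrees are
integers, so the monomials of negative degree fall into disjoint chains
$\nu,\Phi\nu,\Phi^2\nu,\dots$, where $\nu$ is not in the image of $\Phi$. An
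element of $\g$ has finitely many terms of negative degree, and the sum of its
coefficients on $\nu,\Phi\nu,\dots$ is a linear form vanishing on $(1-\Phi)\g$.
Hence monomials in distinct chains are independent modulo $(1-\Phi)\g$.

The degrees of $\partial_X,\partial_Y,\partial_Z,\partial_T$ lie strictly between
$-p^3$ and $0$. So two of them in the same chain are related by $\Phi$ or
$\Phi^2$. In view of the indices in \eqref{eq:partials}, the comparisons to make are
\begin{gather*}
\Phi\partial_T\sim v^{-a}\partial_X,\qquad
\Phi\partial_Z\sim v^{-p-a}\partial_X,\qquad
\Phi\partial_Y\sim v^{-b}\partial_Z\sim v^{-b-1}\partial_T,\\
\Phi^2\partial_X\sim v^{h-p^2}\partial_Y,\qquad
\Phi^2\partial_Y\sim v^{1-h}\partial_X .
\end{gather*}
Thus the only shared chains are those of $\partial_T,\partial_X$ when $a=0$, of
$\partial_Y,\partial_Z$ when $b=0$, and of $\partial_X,\partial_Y$ when $h=p^2$. As
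$(a,b)\neq(0,0)$, this proves (ii).
\end{proof}

\subsection{Classification of pairs}

\begin{prop}\label{prop:normal}
Every pair over $\cO'$ that reduces to $(\ov A,\ov B)$ can be made normal by a
change of basis \textup{(I)}.
\end{prop}

\begin{proof}
Suppose that $(A,B)$ is congruent modulo $\varpi'^n$ to a normal pair $(A',B')$, as
it is for $n=1$. Define $W\in k'\otimes\g$ by letting $W_0\ov A$ and $W_1\ov B$ be
the reductions of $(A-A')/\varpi'^n$ and $(B-B')/\varpi'^n$.

The only possible poles of $W$ are simple, and they lie in the second column of
$W_0$ and the first column of $W_1$. The series $(\det A-\det A')/\varpi'^n$
vanishes at $v=-p$, so its reduction $-v\operatorname{tr}W_0$ vanishes at $v=0$.
Hence $\operatorname{tr}W_0$ is integral, and likewise $\operatorname{tr}W_1$. The
diagonal entries therefore have no pole, and by \eqref{eq:partials}
\[
W\in k'\otimes\big(\g^{\geq0}+k\partial_X+k\partial_Y+k\partial_Z+k\partial_T\big).
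\]
By Lemma \ref{lem:graded}(i), there is $Q\in k'\otimes\g^{\geq0}$ such that
$W-(1-\Phi)Q$ is a linear combination of the five elements \eqref{eq:partials}.

Lift $Q$ to matrices $\tilde Q_i$ over $\cO'[[v]]$ that are upper triangular modulo
$v$, and apply (I) with $P_i=1+\varpi'^n\tilde Q_i$. This replaces $W$ by
$W-(1-\Phi)Q$. After changing the five parameters of $(A',B')$ by multiples of
$\varpi'^n$, the congruence thus holds modulo $\varpi'^{n+1}$. The parameters and
the products of the $P_i$ converge $\varpi'$-adically.
\end{proof}

\section{Carrying out the method}\label{sec:4}

\subsection{The points of the Kisin variety}

Suppose that $o$ matches $\rb$. Then the $\eta'^{-1}$-eigenspace of $\cN$ has a
basis $(m_j)$ satisfying \eqref{eq:cycle}. By Schur's lemma, such a basis is unique
up to a common scalar, also over $k'$. For a line $\ell\subset k'm_3\oplus k'm_1$, put
\[
\MK_o(\ell)=\langle u^{-\gamma_0}m_2,\ m_0\rangle\oplus
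\langle u^{-\gamma_1}\ell,\ m_3,\ m_1\rangle ,
\]
the spans being taken over $k'[[u]]$. The lattice $\MK_o(k'm_3)$ is the
Breuil--Kisin module with pair $(\ov A,\ov B)$. If $a=0$, the pair
$(\ov Ag,g^{-1}\ov B)$ is triangular for every $g\in\GL_2(k')$, because the second
row of $\ov A(0)$ and the first column of $\ov B(0)$ vanish. Its Breuil--Kisin
module is $\MK_o(\ell)$, where $\ell$ is spanned by the first column of $g$.

\begin{prop}\label{prop:GR}
If no orientation is adapted, $\GR$ is empty. Let $o$ be adapted. If $a>0$, then
$\GR$ is the single point $\MK_o(km_3)$. If $a=0$, then $\ell\mapsto\MK_o(\ell)$ is
an isomorphism $\PP^1\to\GR$.
\end{prop}

\begin{proof}
The map $\ell\mapsto\MK_o(\ell)$ is a closed immersion of $\PP^1$ in the
Grassmannian, since $\ell$ is the image of $u^{\gamma_1}\MK_o(\ell)_1$ in
$\langle m_3,m_1\rangle/u$. As $\GR$ is reduced, it suffices to show that any
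$\MK\in\GR(k')$ equals $\MK_o(\ell)$ for an adapted $o$, with $\ell=k'm_3$ unless
$a=0$.

Since $\rb$ is induced from $G_{F'}$, the module $k'\otimes\cN$ is a sum of four
$\Delta$-stable lines $\cN_j$ ($j\in\Z/4$) with $\varphi(\cN_j)\subset\cN_{j+1}$.
Its two components are the $\cN_j\oplus\cN_{j+2}$. We are free to shift the index
$j$, and we let $\tau_0$ be the embedding of $\cN_0$. The lines have
$\Delta$-invariant generators that $\varphi$ permutes up to constants and powers of
$v$. Multiplying these by powers of $u$, we get generators $z_j$ of the projections
of $\MK$ to the $\cN_j$, with
\[
\varphi z_j\sim u^{r_j}z_{j+1}.
\]
Here $0\leq r_j\leq e$, because $v\MK\subset\langle\varphi\MK\rangle\subset\MK$.
The character $\chi_j$ of $\Delta$ on $z_j$ occurs in $\MK/u\MK$, so it is
$\eta^{-1}$ or $\eta'^{-1}$. We have $\chi_j=\theta_{j+1}^{r_j}\chi_{j+1}$; in
particular, $r_j\in\{0,e\}$ if and only if $\chi_j=\chi_{j+1}$.

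Let $n_j=n_{j+2}$ be the colength of $\MK_j$ in $\langle z_j,z_{j+2}\rangle$.
Comparing determinants gives
\begin{equation}\label{eq:length}
r_j+r_{j+2}=e+n_{j+1}-pn_j .
\end{equation}
Taking $j$ with $n_j$ maximal, we get $n_0,n_1\leq e/(p-1)<e$. If $n_j=0$, then
$\chi_j\neq\chi_{j+2}$. In general, $\MK_j$ is spanned by $u^{n_j}z_{j+2}$ and an
eigenvector $z_j+\lambda_jz_{j+2}$ with $\lambda_j\in k'[[u]]$. If $n_j>0$, then
$\lambda_j$ is a unit, since $\MK_j$ projects onto $\langle z_{j+2}\rangle$. In
that case $\chi_j=\chi_{j+2}$ and $\lambda_j\in k'[[v]]$, and as $n_j<e$ we may
take $\lambda_j\in k'^\times$.

\smallskip
\emph{Case $n_0,n_1>0$.} The characters give $r_j\equiv r_{j+2}\pmod e$. Since
$\varphi(z_j+\lambda_jz_{j+2})\in\MK_{j+1}$, we have $r_j=0$ if and only if
$r_{j+2}=0$. So $r_j=r_{j+2}$ for all $j$. Then $z_j\mapsto c_jz_{j+2}$, for
suitable nonzero constants $c_j$, is a non-scalar endomorphism of $k'\otimes\cN$.
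This contradicts Schur's lemma.

\smallskip
In the two remaining cases we rescale vectors so that three of the four constants
in the cycle are $1$. The fourth is then $\ov\delta_\psi$, by \eqref{eq:det}.

\smallskip
\emph{Case $n_0=0<n_1=n$, up to a shift.} Order the characters so that
$\chi_1=\chi_3=\eta^{-1}$, and shift by $2$ if necessary so that
$\chi_0=\eta'^{-1}$ and $\chi_2=\eta^{-1}$. This defines $o$. As
$r_1,r_2\in\{0,e\}$, equation \eqref{eq:length} forces
\[
(r_0,r_1,r_2,r_3)=(n,\,0,\,e,\,e-pn).
\]
Hence $\gamma_1=n<p$, that is, $(a,b)=(0,n)$. After rescaling, the vectors
$z_0,\,u^nz_1,\,u^{pn}z_2,\,u^nz_3$ satisfy \eqref{eq:cycle}, and they have
character $\eta'^{-1}$. So $o$ matches $\rb$, and it is adapted by Lemma
\ref{lem:orient}. Finally $\MK=\MK_o(\ell)$ with $\ell=k'u^n(z_1+\lambda_1z_3)$.

\smallskip
\emph{Case $n_0=n_1=0$.} Since $\chi_1$ equals $\chi_0$ or $\chi_2$, some $r_j$
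lies in $\{0,e\}$. By \eqref{eq:length} we may shift so that $r_0=0$. Order the
characters so that $\chi_0=\chi_1=\eta'^{-1}$. This defines $o$, and
\[
(r_0,r_1,r_2,r_3)=(0,\,\gamma_0,\,e,\,e-\gamma_0).
\]
In the eigenbases $(z_2,z_0)$ and $(z_3,z_1)$, rescaled, the pair of $\MK$ is
$(\ov A,\ov B)$. So $o$ matches $\rb$ and $\MK=\MK_o(k'm_3)$. If $o$ is not
adapted, then $o^*$ is adapted and has first digit $0$. For $o^*$, use the
eigenbases $(z_1,z_3)$ and $(z_0,z_2)$. Up to constants in the entries, the pair is
then $\big(\sm100v,\sm01v0\big)$. After rescaling, it is $(\ov Ag,g^{-1}\ov B)$
with $g=\sm0110$. So $\MK$ has the form $\MK_{o^*}(\ell)$.
\end{proof}

\subsection{Determination of the deformation ring}

Let $o$ be adapted. Define
\[
S=\begin{cases}
\cO[[X,Y,T]]/(XY+p)&\text{if }a>0,\\
\cO[[Y,Z,T]]/(YZ+\delta_\psi p^2)&\text{if }a=0.
\end{cases}
\]
Consider the normal pair \eqref{eq:normal} over $S$ with $\delta=\delta_\psi$ and
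with the missing variable set to $0$. Its representation $V_S$ deforms
$\rb|_{\Goo}$, so it defines a map $R_\infty\to S$.

\begin{prop}\label{prop:points}
Up to isomorphism, the $\cO'$-points of $R$ and of $S$ give the same
representations of $\Goo$. The maps $R_\infty\to R$ and $R_\infty\to S$ have the
same kernel.
\end{prop}

\begin{proof}
Take an $\cO'$-point of $R$. By Theorem \ref{thm:kisin} it comes from a
Breuil--Kisin module, whose reduction is a point of $\GR$. By Proposition
\ref{prop:GR}, we can choose eigenbases in which its triangular pair reduces to
$(\ov Ag,g^{-1}\ov B)$, with $g=1$ if $a>0$.

If $a>0$, make the pair normal by Proposition \ref{prop:normal}. It remains
triangular, so $XY+p=0$ and $Z=0$.

If $a=0$, apply (II) with a lift of $g^{-1}$, and then Proposition
\ref{prop:normal}. Apply (II) once more, with $\sm10{-X}1$. This changes the
parameters $(X,Y,Z,T)$ of the normal pair into
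$(0,\,Y,\,Z+p\delta X,\,T+\delta X)$, so we may assume $X=0$. By Lemma
\ref{lem:product}, the matrix
\begin{equation}\label{eq:AB}
A(0)B(0)=\begin{pmatrix}0&1\\p&Y\end{pmatrix}
\begin{pmatrix}\delta p&0\\Z&1\end{pmatrix}
=\begin{pmatrix}Z&1\\YZ+\delta p^2&Y\end{pmatrix}
\end{equation}
is still upper triangular, so $YZ+\delta p^2=0$.

In both cases $\delta=\delta_\psi$ by \eqref{eq:det}, and we have found a point of $S$.

Conversely, take an $\cO'$-point of $S$. Its pair is triangular if $a>0$. If $a=0$,
it can be made so, by \eqref{eq:AB} and Lemma \ref{lem:product}. By Theorem
\ref{thm:kisin}, its representation extends to a representation of $G_F$ of type
$\ttt$. The reduction of this extension agrees with $\rb$ on $\Goo$, hence on
$G_F$. Its determinant differs from $\psi\cyc$ by an unramified character trivial
on $\Goo$, hence equals $\psi\cyc$. So it is a point of $R$.

As $R_\infty$ is topologically generated by traces, the points of $R$ and of $S$
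induce the same maps $R_\infty\to\cO'$. In either ring, an element vanishing at all
$\cO'$-points is zero. This holds for $R$ by definition, and for $S$ because it is
a reduced $\cO$-flat quotient of a power series ring over $\cO$. The two kernels
are therefore equal.
\end{proof}

\begin{thm}\label{thm:main}
Exactly one of the following cases occurs.
\begin{enumerate}
\item No orientation is adapted. Then $\cD(\ttt)\cap\cD(\rb)$ and $\GR$ are empty,
and $R=0$.
\item The adapted orientation has $a=0$. Then $\cD(\ttt)\cap\cD(\rb)$ contains a
modified weight, $\GR\simeq\PP^1_k$, and $R\simeq\cO[[X,Y,T]]/(XY+p^2)$.
\item The adapted orientation has $a>0$. Then $\cD(\ttt)\cap\cD(\rb)$ is non-empty
and contains no modified weight, and $\GR$ is a point. If $h\neq p^2$, in
particular if $\rb$ is not totally non-generic, then
$R\simeq\cO[[X,Y,T]]/(XY+p)$.
\end{enumerate}
\end{thm}

\begin{proof}
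The claims on weights and on $\GR$ are Lemma \ref{lem:weights} and Proposition
\ref{prop:GR}. If $\GR$ is empty, then $R$ has no $\cO'$-point by Theorem
\ref{thm:kisin}, so $R=0$. Otherwise, Lemma \ref{lem:res} and Proposition
\ref{prop:points} identify $R$ with the image of $R_\infty\to S$. If $h\neq p^2$,
which is automatic when $a=0$, Lemma \ref{lem:graded}(ii) shows that every nonzero
tangent vector $S\to k[\epsilon]$ gives a non-trivial deformation of
$\rb|_{\Goo}$. So $R_\infty\to S$ is surjective and $R\simeq S$. In case (ii),
rescaling $Y$ removes the unit $\delta_\psi$.
\end{proof}

This proves Theorem \ref{thm:B} and both parts of
\cite[Th\'eor\`eme 4.3.1]{CDM1}.

\subsection{Computation of the intrinsic multiplicities}

\begin{cor}\label{cor:mult}
If $\sigma\in\cD(\rb)$ is not a twist of $(p-1,p-1)$, then $m_{\rb}(\sigma)=1$.
\end{cor}

\begin{proof}
The weight $\sigma$ lies in $\cD(\ttt)$ for some non-scalar $\ttt$. Indeed, a twist
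of $(0,0)$ is a $\tilde\sigma_o$ with $(a,b)=(1,p-2)$, and any other $\sigma$ is a
$\sigma_o$. By \eqref{eq:BDJ}, a compatible $\psi$ exists. By Lemma
\ref{lem:weights}, the sum \eqref{eq:GK} has two terms, each at least $1$. So it
suffices to prove that $\mu(R/\varpi)\leq2$. For $h\neq p^2$ this is clear, as
$R/\varpi\simeq k[[X,Y,T]]/(XY)$.

For $h=p^2$, the ring $R$ is still a subring of the domain $S$. By the proof of
Lemma \ref{lem:graded}, the classes of $\partial_X$ and $\partial_T$ are
independent, and that of $\partial_Y$ is $c\,\partial_X$ with $c\neq0$. So $R$
contains elements $s_1,s_2$ with images $X+cY$ and $T$ in the cotangent space of
$S/\varpi$. Then $S/(\varpi,s_1,s_2)$ has length $2$, so $S$ is generated by two
elements over $\cO[[s_1,s_2]]$. The latter is a power series ring, since
$\dim S=3$. Thus $R$ is a finite torsion-free module of rank at most $2$ over it.
Hence $R/\varpi$ has generic rank at most $2$ over $k[[s_1,s_2]]$, and this rank
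bounds $\mu(R/\varpi)$.
\end{proof}

\begin{rem}
The second paragraph of the proof is needed only for one weight of each totally
non-generic $\rb$, which \cite{CDM1} leaves aside. We claim no novelty for this
complement. The components of the Emerton--Gee stack attached to non-Steinberg
weights have since been studied in every unramified degree; see \cite{KS}.
\end{rem}

\end{document}
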